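\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OS}{\mathcal{O}_{k,S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Three conics and the integral Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
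Alessandr\`i and Loughran gave a criterion for the integral points on a
surface with two conic bundles to be non-thin. We give a short direct proof
of their theorem. Given finitely many covers of the surface, we travel along
three conics to reach an integral point which lifts to none of them. The
arithmetic input is Dirichlet's unit theorem and Siegel's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fermat near misses}
How often does a sum of two fourth powers exceed a square by exactly $8$?
One instance is
\[
  3^4+6^4-37^2=8 .
\]
Alessandr\`i and Loughran \cite[Thm.~1.1]{AL} showed that this one solution
gives rise to so many others that the integral points of the surface
$x^4+y^4-w^2=8$ are \emph{not thin}. They obtained the same conclusion for
several families of surfaces $x^4+y^4-w^2=n$, given a suitable initial
solution. (The existence of a solution is a separate problem; see \cite{AH}.)

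\subsection{Conic bundles}
These surfaces carry two pencils of conics. The results on them, and those on
cubic surfaces and other del Pezzo surfaces in \cite{AL}, are applications
of the following main theorem of that paper. Our purpose is to give it a
simpler proof.

\begin{theorem}[{\cite[Thm.~1.5]{AL}}]\label{thm:main}
Let $X$ be a smooth projective surface over a number field $k$, with distinct
conic bundles $\pi_1,\pi_2:X\to\PP^1$ and a smooth irreducible divisor $D$.
Fix a finite set $S$ of places of $k$ which includes the archimedean ones, and
a projective model $\cX$ of $X$ over $\OS$. Write $\cD\subset\cX$ for the
closure of $D$, and $E\subset X$ for the union of the curves contracted by
both $\pi_1$ and $\pi_2$. Suppose that:
\begin{enumerate}
\item[(1)] $X\setminus(D\cup E)$ is simply connected;
\item[(2)] $D$ has intersection number $2$ with the fibres of $\pi_1$ and of
$\pi_2$;
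\item[(3)] there is a smooth fibre $C_0$ of $\pi_1$ over a point of $\PP^1(k)$
such that
  \begin{enumerate}
  \item[(a)] the set $C_0^\circ(\OS)$ of integral points of
  $\cX\setminus\cD$ on $C_0$ is infinite;
  \item[(b)] if $|S|=1$, then $\pi_2(C_0^\circ(\OS))\cap\pi_2(D(k))$ is
  finite;
  \item[(c)] $\pi_2|_D$ is unramified along $C_0\cap D$.
  \end{enumerate}
\end{enumerate}
Then $(\cX\setminus\cD)(\OS)$ is not thin.
\end{theorem}

The equality $|S|=1$ forces $k$ to be $\Q$ or imaginary quadratic, so (3b)
agrees with the condition in \cite{AL}. We use (1) only to know that every
non-trivial cover ramifies somewhere outside $D\cup E$. What we prove is
therefore the following more general statement (see \S\ref{sec:thin} for the
terminology).

\begin{theorem}\label{thm:covers}
In the setting of Theorem~\ref{thm:main}, assume only \textup{(2)} and
\textup{(3)}. Let $\cF$ be a finite set of covers of $X$, none of which is
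\'etale over $X\setminus(D\cup E)$. Then the integral points which lift to no
member of $\cF$ are Zariski dense in $X$.
\end{theorem}

\subsection{Method of proof and related literature}
Moving an integral point along a conic has two effects. If the branch locus of
a cover crosses the conics of the pencil away from $D$, then on a general
conic almost no integral point lifts, so we can \emph{escape} the cover
(Lemma~\ref{lem:escape}). If instead the cover is \'etale over the affine
conic and our point does not lift, then we can move it so that it
\emph{still} does not lift (Lemma~\ref{lem:keep}). Starting on $C_0$, we turn
onto a general fibre of $\pi_2$ (Lemma~\ref{lem:turn}) and escape the covers
whose branch locus crosses it. We then turn onto a general fibre of $\pi_1$
and escape the remaining covers, without undoing the previous move.

This is a form of the double fibration method of Corvaja and Zannier
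\cite{CZ}, which was developed for rational points by Demeio \cite{Dem} and
Streeter \cite{Str}, and for integral points by Coccia \cite{Coc1,Coc2}. Our
lemmas owe their ideas to this literature. Lemma~\ref{lem:keep} combines the
action of units on a conic, as used by Beukers \cite{Beu} and Hassett and
Tschinkel \cite{HT}, with the fact that the points which lift to an unramified
cover of a group form cosets, which is exploited in \cite{CZ,Dem,Coc1,Coc2}.
Lemma~\ref{lem:escape} applies Siegel's theorem as Coccia does. Sorting covers
by their branch locus alone, and handling reducible fibres by Stein
factorisation, go back to Demeio's work on elliptic fibrations \cite{Dem}. The
idea behind Lemma~\ref{lem:turn}, of changing fibration close to the boundary,
is that of \cite[Lem.~3.6]{AL}.

The closest arguments to ours are those of \cite[\S3]{AL} and
\cite[Thm.~1.7]{Coc2}. They proceed by contradiction and control the covers
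outside \emph{thin} sets of fibres. In \cite{AL} one must therefore first show
that the fibres with infinitely many integral points form a non-thin set
\cite[Prop.~3.8]{AL}. This rests on a study of fibre products
\cite[Lem.~3.3, 3.4]{AL}, which requires a lower bound for the intersection
number of the two pencils, obtained from the geometry of Hirzebruch surfaces
\cite[Lem.~3.1, 3.2]{AL}.

We follow a single point instead, and all our exceptional sets of fibres are
\emph{finite}. None of the steps just listed is then needed, and neither are
the two claims which \cite{AL} imports from the proof of
\cite[Thm.~1.7]{Coc2}. Condition (3b) is passed on to the next conic by adding
one double cover to $\cF$. Finally, a compactness argument replaces the
approximation result \cite[Prop.~2.7]{AL}, whose proof uses tori over local
fields and a theorem of Shyr.

\subsection*{Outline of the paper}
In \S\ref{sec:prelim} we fix terminology and treat \'etale covers of a single
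conic. In \S\ref{sec:double} we prove the other two lemmas, followed by the
two theorems. No result of \cite{AL,Coc1,Coc2} is used.

\subsection*{Notation}
We keep the notation of Theorem~\ref{thm:main} and assume (2) throughout. The
ring of $S$-integers is $\OS$, and $k_v$ is the completion of $k$ at $v$.
Simple connectedness refers to the \'etale fundamental group over $\bar k$. The
indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$. \emph{Almost all} means all
but finitely many.

\section{Preliminaries}\label{sec:prelim}

\subsection{Thin sets and covers}\label{sec:thin}
A \emph{cover} of $X$ is a finite surjective morphism $\phi:Y\to X$ with $Y$
normal and geometrically integral. A point of $X(k)$ \emph{lifts} to $Y$ if it
lies in $\phi(Y(k))$; we use the same word for other morphisms. The
\emph{ramification locus} $R\subset Y$ is the support of $\Omega_{Y/X}$, and
the \emph{branch locus} is $\phi(R)$. The map $\phi$ is \'etale outside $R$.
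By the purity theorem \cite[Exp.~X, Thm.~3.1]{SGA1}, the branch locus is a
finite union of curves.

A subset of $X(k)$ is \emph{thin} if, away from a proper closed subset of $X$,
each of its points lifts to one of finitely many covers of degree at least
$2$. This agrees with Serre's definition \cite[\S3.1]{Ser} by generically
finite maps $W\to X$. Indeed, one may replace $W$ by the normalisation of $X$
in $k(W)$, and a normal integral variety with a rational point is
geometrically integral.

\subsection{Conic bundles}\label{sec:bundles}
The fibres of a conic bundle are by definition isomorphic to plane conics.
They are reduced, since the adjunction formula on $X$ rules out a double line.
That $\pi_1$ and $\pi_2$ are distinct means that their fibres have positive
intersection number, so every fibre of $\pi_i$ maps onto $\PP^1$ under
$\pi_j$.

By a \emph{conic of $\pi_i$} we mean a smooth fibre $C$ of $\pi_i$ over a point
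of $\PP^1(k)$. We put $C^\circ=C\setminus D$. By (2), the map $\pi_i|_D$ is
finite of degree $2$. Hence $C^\circ$ is affine, and almost all conics are
\emph{transverse}, meaning that $C\cap D$ consists of two distinct geometric
points. For a transverse conic we have $C^\circ\cong\Gm$ over $\bar k$.

\subsection{Integral points on curves}\label{sec:integral}
A point of $X(k_v)$, for $v\notin S$, is \emph{integral at $v$} if its
reduction in $\cX$ does not lie on $\cD$. This is an open condition, as
reduction is locally constant. The set $(\cX\setminus\cD)(\OS)$ of
\emph{integral points} consists of the points of $X(k)$ which are integral at
every $v\notin S$. Those on a conic $C$ form the set $C^\circ(\OS)$.

We use Siegel's theorem in the following form \cite[Thm.~7.3.9]{BG}. If $U$ is
the complement of $r$ geometric points in a smooth projective geometrically
connected curve of genus $g$, put $\chi(U)=2-2g-r$.

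\begin{theorem}[Siegel]\label{thm:siegel}
Let $U$ be a smooth affine geometrically connected curve over $k$ with
$\chi(U)<0$. For any finite set of places $S'\supset S$ and any model of $U$
of finite type over $\OO_{k,S'}$, only finitely many points of $U(k)$ extend
to $\OO_{k,S'}$-points of the model.
\end{theorem}

The conics along which we shall move are the following.

\begin{definition}
A \emph{Pell conic} is a transverse conic $C$ with an integral point such that
$(C\cap D)(k_v)\neq\emptyset$ for some $v\in S$ and, if $|S|=1$, such that
$(C\cap D)(k)=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:keep}
Let $C$ be a Pell conic and $V\to C^\circ$ a finite \'etale morphism, where
$V$ may be disconnected or empty. If some $x\in C^\circ(\OS)$ does not lift to
$V$, then infinitely many points of $C^\circ(\OS)$ do not lift to $V$. In
particular, $C^\circ(\OS)$ is infinite.
\end{lemma}

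\begin{proof}
Let $L$ be the splitting field of $C\cap D$, and $S_L$ the set of places of
$L$ above $S$. Choose an isomorphism $u:C^\circ\to\Gm$ over $L$ with $u(x)=1$.
If $L\neq k$, then conjugation exchanges the zero and the pole of $u$, so
$u\bar u=1$. Thus $u$ makes $C^\circ$ into a torus over $k$ with identity $x$.
It identifies $C^\circ(k)$ with $k^\times$ if $L=k$, and with the norm one
subgroup of $L^\times$ otherwise.

By Dirichlet's theorem, the $S_L$-units in this group have rank $|S|-1$ in the
first case and $|S_L|-|S|$ in the second. As $C$ is a Pell conic, we have
$|S|\geq2$ in the first case, and some place of $S$ splits in $L$ in the
second. So there is an element $\gamma\in C^\circ(k)$ of infinite order such
that $u(\gamma)$ is an $S_L$-unit. We claim that, for a sufficiently divisible
integer $N\geq1$, the points $\gamma^{Nn}$ with $n\in\Z$ are all integral and
do not lift to $V$.

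After inverting finitely many primes, $u^{-1}$ extends to a morphism
$\Gm\to\cX\setminus\cD$. So there is a finite set $S'\supset S$ outside which
all powers of $\gamma$ are integral. At the places above $S'\setminus S$ the
element $u(\gamma)$ is a unit, so we can make $u(\gamma)^N$ congruent to $1$
modulo any prescribed powers of the corresponding primes. For
$v\in S'\setminus S$, all the points $\gamma^{Nn}$ are then as close to $x$ as
we wish in $X(k_v)$, and hence are integral at $v$.

Over $\bar k$, each connected component of $V$ is isomorphic to the cover
$t\mapsto t^m$ of $\Gm$ for some $m$. Take $N$ divisible by all these $m$, and
let $W\to C^\circ$ be the pullback of $V$ along the $N$th power map of
$C^\circ$. Then over $\bar k$ the scheme $W$ is a disjoint union of copies of
$C^\circ$. If some $\gamma^{Nn}$ lifted to $V$, then $W$ would have a
$k$-point. The component of $W$ through this point would be geometrically
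connected, hence would map isomorphically to $C^\circ$. Its point above $x$
would give a lift of $x^N=x$ to $V$, contrary to assumption. This proves the
claim. For the last assertion take $V=\emptyset$.
\end{proof}

\section{Double conic bundle surfaces}\label{sec:double}

\subsection{Preparations}

\begin{definition}
A cover of $X$ with branch locus $B$ is \emph{$\pi_i$-branched} if
$\pi_i(B\setminus D)$ is dense in $\PP^1$.
\end{definition}

A cover which is not $\pi_i$-branched is \'etale over $C^\circ$ for almost all
conics $C$ of $\pi_i$. For the other covers we have the following.

\begin{lemma}\label{lem:escape}
Let $\phi:Y\to X$ be a $\pi_i$-branched cover. For almost all conics $C$ of
$\pi_i$, only finitely many points of $C^\circ(\OS)$ lift to $Y$.
\end{lemma}

\begin{proof}
Let $R^\circ$ be the part of the ramification locus outside $\phi^{-1}(D)$,
and let $Y\to\Gamma\to\PP^1$ be the Stein factorisation of $\pi_i\circ\phi$.
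The curve $\Gamma$ is irreducible and $R^\circ$ dominates $\PP^1$, so the
image of $R^\circ$ in $\Gamma$ omits only finitely many points. The connected
components of $\phi^{-1}(C)$ are, as sets, fibres of $Y\to\Gamma$. Hence for
almost all $C$, every one of them meets $R^\circ$. Moreover, the normal
surface $Y$ has finitely many singular points, so by generic smoothness the
scheme $\phi^{-1}(C)$ is smooth for almost all $C$.

Take a transverse conic $C$ with these two properties. Let $U$ be a connected
component of $\phi^{-1}(C^\circ)$ with a $k$-point, so that $U$ is a smooth
affine geometrically connected curve. The finite map $U\to C^\circ$ is
ramified, because $U$ meets $R^\circ$ and
$\Omega_{U/C^\circ}=\Omega_{Y/X}|_U$. As $\chi(C^\circ)=0$, the
Riemann--Hurwitz formula gives
\[
  \chi(U)=-\sum_{y\in U(\bar k)}(e_y-1)<0,
\]
where $e_y$ is the ramification index. For some finite $S'\supset S$, the map
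$U\to C^\circ$ extends to a finite morphism of models over $\OO_{k,S'}$. Every
point of $U(k)$ above $C^\circ(\OS)$ is then $S'$-integral, and
Theorem~\ref{thm:siegel} shows that there are finitely many.
\end{proof}

The next lemma lets us pass from one fibration to the other.

\begin{lemma}\label{lem:turn}
Let $C$ be a conic of $\pi_i$ such that $\pi_j|_D$ is unramified along
$C\cap D$, and let $\Sigma\subset C^\circ(\OS)$ be infinite. If $|S|=1$,
assume that $\pi_j(\Sigma)\cap\pi_j(D(k))$ is finite. Then infinitely many
Pell conics of $\pi_j$ meet $\Sigma$.
\end{lemma}

\begin{proof}
Choose a non-constant regular function $f$ on $C^\circ$. After scaling $f$ to
clear denominators on a finite affine cover of the closure of $C^\circ$ in
$\cX\setminus\cD$, we may assume that $f(\Sigma)\subset\OS$. The set
$f(\Sigma)$ is infinite and $\OS$ is a discrete subgroup of
$\prod_{v\in S}k_v$, so $f(\Sigma)$ is unbounded at some $v\in S$. As $C(k_v)$
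is compact, some sequence of distinct points $x_n\in\Sigma$ converges in
$C(k_v)$ to a pole $d$ of $f$. Thus $d\in(C\cap D)(k_v)$.

The map $\pi_j|_D$ is \'etale at $d$, so by the inverse function theorem
$\pi_j(D(k_v))$ contains a neighbourhood of $\pi_j(d)$. For large $n$, the
fibre of $\pi_j$ through the integral point $x_n$ therefore meets $D$ in a
$k_v$-point. This gives infinitely many fibres, since $\pi_j|_C$ is
non-constant. Almost all of them are transverse conics. If $|S|=1$, then by
assumption almost all of them contain no point of $D(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:covers}}
Let $Z\subset X$ be a proper closed subset. We must find an integral point
outside $Z$ which lifts to no member of $\cF$. By purity, the branch locus of
each member contains an irreducible curve not contained in $D\cup E$. Hence
\emph{every member of $\cF$ is $\pi_1$-branched or $\pi_2$-branched.}

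If $D(k)\neq\emptyset$, we add one more cover to $\cF$. In this case $D$ is
geometrically connected, so the double cover $\pi_1|_D$ has a branch point.
Its pullback $Y_0\to X$ along $\pi_1$ is a double cover whose branch divisor
is a non-empty reduced union of fibres of $\pi_1$. So $Y_0$ is normal and
geometrically integral, and it is $\pi_2$-branched by \S\ref{sec:bundles}. A
point $x\in X(k)$ lifts to $Y_0$ if and only if $\pi_1(x)\in\pi_1(D(k))$.

Call a conic $C$ of $\pi_i$ \emph{general} if
\begin{enumerate}
\item[(i)] $C\not\subset Z$, and $\pi_j|_D$ is unramified along $C\cap D$;
\item[(ii)] only finitely many points of $C^\circ(\OS)$ lift to a
$\pi_i$-branched member of $\cF$;
\item[(iii)] the other members of $\cF$ are \'etale over $C^\circ$.
\end{enumerate}
Each condition excludes only finitely many conics; for (ii) this is
Lemma~\ref{lem:escape}.

\smallskip
\emph{The first conic.} By hypothesis (3), Lemma~\ref{lem:turn} applies to
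$C_0$ and the set $C_0^\circ(\OS)$. So there is a general Pell conic $C'$ of
$\pi_2$.

\smallskip
\emph{The second conic.} Let $\Sigma$ be the set of integral points on $C'$
which lift to no $\pi_2$-branched member of $\cF$. It is infinite, by the last
part of Lemma~\ref{lem:keep} and by (ii). The sets $\pi_1(\Sigma)$ and
$\pi_1(D(k))$ are disjoint, since either $D(k)=\emptyset$ or $Y_0\in\cF$. By
(i) and Lemma~\ref{lem:turn}, some $x\in\Sigma$ lies on a general Pell conic
$C''$ of $\pi_1$.

\smallskip
\emph{The third conic.} Let $V$ be the disjoint union of the inverse images of
$C''\setminus D$ in those members of $\cF$ which are not $\pi_1$-branched. By
(iii), it is finite \'etale over $C''\setminus D$. These members are all
$\pi_2$-branched, so $x$ does not lift to $V$. By Lemma~\ref{lem:keep},
infinitely many integral points on $C''$ do not lift to $V$. By (i) and (ii),
almost all of these lie outside $Z$ and lift to no $\pi_1$-branched member of
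$\cF$ either. Any such point is as required. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Covers are geometrically integral, so by (1) no cover of degree at least $2$
is \'etale over $X\setminus(D\cup E)$. Theorem~\ref{thm:covers} therefore
applies to every finite set of such covers, and shows that
$(\cX\setminus\cD)(\OS)$ is not thin. \qed

\begin{remark}
Taking $\cF=\emptyset$ in Theorem~\ref{thm:covers} shows that (2) and (3)
alone imply Zariski density of the integral points. The theorem says nothing
about covers which are \'etale over $X\setminus(D\cup E)$. In particular, it
does not answer \cite[Question~4.5]{AL} on cubic surfaces with two skew lines,
where such covers exist.
\end{remark}

\begin{thebibliography}{SGA1}

\bibitem[AH26]{AH}
J.~Alessandr\`i and J.~He, \emph{Integral Brauer--Manin obstruction for Fermat
near misses}, preprint (2026), arXiv:2610.40815.

\bibitem[AL25]{AL}
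J.~Alessandr\`i and D.~Loughran, \emph{Fermat near misses and the integral
Hilbert property}, preprint (2025), arXiv:2511.17456.

\bibitem[Beu95]{Beu}
F.~Beukers, \emph{Ternary form equations}, J. Number Theory \textbf{54}
(1995), 113--133.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, New
Mathematical Monographs 4, Cambridge University Press, 2006.

\bibitem[Coc19]{Coc1}
S.~Coccia, \emph{The Hilbert property for integral points of affine smooth
cubic surfaces}, J. Number Theory \textbf{200} (2019); arXiv:1807.03349.

\bibitem[Coc23]{Coc2}
S.~Coccia, \emph{An Hilbert irreducibility theorem for integral points of del
Pezzo surfaces}, arXiv:2303.00099. Theorem numbers are as cited in
\cite{AL}.

\bibitem[CZ17]{CZ}
P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the fundamental
group of algebraic varieties}, Math. Z. \textbf{286} (2017), 579--602.

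\bibitem[Dem21]{Dem}
J.~L.~Demeio, \emph{Elliptic fibrations and the Hilbert property}, Int. Math.
Res. Not. IMRN (2021); arXiv:1808.09808.

\bibitem[HT01]{HT}
B.~Hassett and Y.~Tschinkel, \emph{Density of integral points on algebraic
varieties}, in: Rational points on algebraic varieties, Progr. Math. 199,
Birkh\"auser, 2001, 169--197.

\bibitem[Ser08]{Ser}
J.-P.~Serre, \emph{Topics in Galois theory}, second edition, A~K~Peters, 2008.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture
Notes in Mathematics 224, Springer, 1971.

\bibitem[Str21]{Str}
S.~Streeter, \emph{Hilbert property for double conic bundles and del Pezzo
varieties}, Math. Res. Lett. \textbf{28} (2021), 271--283.

\end{thebibliography}

\end{document}
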